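\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title{Mahowald invariants and circle actions on exotic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth circle actions on exotic spheres from classes in the
$C_p$-equivariant stable homotopy groups, for $p$ odd. If $x$ is a Mahowald
invariant of a class $y$ in a positive stem and $|x|-|y|$ is odd, then $x$ is
represented by a homotopy sphere with an effective circle action. This answers
a question of Hsiang and Hsiang for every sphere in the $\beta$-family at every
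prime $p\geq 5$. We also represent the corresponding exotic mapping classes of
standard spheres by diffeomorphisms of order $p$.
\end{abstract}

\maketitle

\section{Introduction}

This article applies equivariant stable homotopy groups to the symmetries of
exotic spheres. Let $\Theta_m$ be the group of homotopy $m$-spheres, and let
$\pi_m$ be the $m$th stable stem. A homotopy sphere \emph{represents}
$x\in\pi_m$ if it has a stable framing with bordism class $x$. This condition
depends only on the image of $x$ in $\coker J$. When $m\geq 6$ is even, at most
one element of $\Theta_m$ represents $x$ \cite{KM}.

Hsiang and Hsiang \cite{HH} asked whether every exotic sphere admits an
effective smooth circle action. The question is still open \cite{KQW}. Its
connection with stable homotopy theory goes back to Bredon \cite{Br} and
Schultz \cite{Sch73,Sch75}: an action on a sphere representing $x$ forces $x$
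to be, roughly speaking, the underlying class of an equivariant stable map.

The Mahowald invariant $R(y)$ of a class $y$ is a systematic source of such
underlying classes \cite{BG,MR}. For example, Guillou and Isaksen \cite{GI}
obtain $R(2^k)$ by dividing powers of the $C_2$-equivariant Hopf map by the
Euler class as often as possible and then forgetting the action. Stolz
\cite{St} used Mahowald invariants to construct involutions on homotopy
spheres. At odd primes, Kuhn, Quigley, and Wang \cite[Theorem 8.19]{KQW}
construct $C_p$-actions when $x\in R(y)$ and $|x|-|y|$ is \emph{even}. That is
the parity of the codimension of the fixed set of a $C_p$-action.

The best known odd-primary Mahowald invariants, $\beta_t\in R(\alpha_t)$, have
the other parity. Our main result shows that this parity produces a larger
group of symmetries.

\begin{thm}\label{main}
Let $p$ be an odd prime, and let $y\in\pi_n$ be a non-zero $p$-primary class
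with $n>0$. Suppose that $x\in\pi_m$ belongs to $R(y)$ and that $m-n$ is odd.
Then $x$ is represented by a homotopy sphere that admits an effective smooth
circle action. The fixed set is $S^{n-1}$, and the only other isotropy groups
are $C_p$ and the trivial group.
\end{thm}

The construction passes through a periodic diffeomorphism in one dimension
lower. Recall that $\pi_0\Diff^+(S^{m-1})\cong\Theta_m$ for $m\geq6$ \cite{C}.

\begin{thm}\label{periodic}
In Theorem~\ref{main}, suppose that $m\equiv 2 \pmod 4$. Then the mapping class
of the standard sphere $S^{m-1}$ that corresponds to $x$ contains a
diffeomorphism of order $p$.
\end{thm}

\begin{cor}\label{beta}
Let $p\geq5$ and $t\geq1$, and let $m=2(p^2-1)t-2p$. The exotic $m$-sphere
representing $\beta_t$ admits an effective smooth circle action, and its
clutching diffeomorphism of $S^{m-1}$ can be chosen to have order $p$. The same
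holds for $p=3$ when $t\equiv0,1,5\pmod 9$.
\end{cor}

Kuhn, Quigley, and Wang \cite[Section 8.5]{KQW} showed that these spheres admit
$C_p$-actions for $p\geq5$. We can also remove the parity hypothesis from their
general result.

\begin{cor}\label{cyclic}
Let $p$ be odd, and let $x$ be a Mahowald invariant of a non-zero $p$-primary
class in a positive stem. Every homotopy sphere representing $x$ admits a
non-trivial smooth $C_p$-action.
\end{cor}

An action of $C_p$ sees only one prime, but a circle action must accommodate all
primes at once. Theorem~\ref{general} gives a sufficient condition for a class
of odd order that can be checked one prime at a time.

Here is the idea. When $|x|-|y|$ is odd, there is a $C_p$-equivariant class in
dimension $|x|-1$ whose underlying class is zero. We represent it by a homotopy
sphere with a periodic diffeomorphism. The class $x$ reappears as the framed
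bordism class of the mapping torus, on which the circle acts. We then graft the
mapping torus into a linear action along an exceptional orbit.

Modifying a linear action near an orbit is a classical device of Bredon
\cite{Br} and Schultz \cite{Sch73}, and representing Mahowald invariants by
equivariant surgery is the method of Stolz \cite{St}. Botvinnik and Quigley
\cite{BQ} obtain circle actions from a different, complex version of the
Mahowald invariant. Bauer and Quigley \cite{BaQ} construct free circle actions
in odd dimensions. What we add is the use of the odd cells of lens spaces, which
makes the ordinary Mahowald invariant available for circle actions.

We do not settle the question of Hsiang and Hsiang in general, and we do not
treat the prime $2$. The proofs of Theorems~\ref{main} and~\ref{periodic} and of
the two corollaries are in Section~\ref{sec:mahowald}. The geometric
constructions come first.

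\section{Notation}

We use the following notation throughout.
\begin{enumerate}
\item $p$ is an odd prime, and $S^0_p$ is the $p$-completed sphere spectrum.
\item $\T$ is the circle group, and $C_p$ is its subgroup of order $p$.
\item $\lambda^a$ is the complex character $z\mapsto z^a$ of $\T$ or of $C_p$,
regarded as a real representation, and $\lambda=\lambda^1$.
\item $D(W)$ and $S^W$ are the unit disc and the one-point compactification of
a representation $W$.
\item $\pi^{C_p}_W$ is the group of $C_p$-equivariant stable homotopy classes
of maps $S^W\to S^0$. It is not completed.
\item For $k\in\Z$, $L_{2k}$ is the Thom spectrum of $k\lambda$ over $BC_p$. It
has one cell in each dimension at least $2k$. We put $L_{2k+1}=L_{2k}/S^{2k}$.
\end{enumerate}

A $p$-primary class $x\in\pi_m$ is \textbf{$j$-extendable} if $x:S^m\to S^0_p$
extends over $\Sigma^{m-j}L_j$ along the inclusion of the bottom cell. The
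$j$-extendable classes form a subgroup of $\pi_m$.

Let $W=\R^n\oplus k\lambda$. A \textbf{$W$-framed manifold} is a closed smooth
$C_p$-manifold $M$ with a stable equivariant isomorphism
\[
TM\oplus U\cong M\times(W\oplus U),
\]
where $U$ is a sum of copies of $\R$ and of the representations $\lambda^a$
with $0<a<p$. The tangent representation at each fixed point is then $W$.
Cobordisms of $W$-framed manifolds are defined in the usual way.

The \textbf{mapping torus} of $M$ is the $\T$-manifold $N_M=\T\times_{C_p}M$.
It fibers over the circle $\T/C_p$. Because $W$ and $U$ are restricted from
$\T$, the associated bundles over $\T/C_p$ are trivialized. Thus each of the two
stable framings of the oriented circle $\T/C_p$ determines a stable framing of
$N_M$. The resulting class $[N_M]\in\pi_{n+2k+1}$ is additive in $M$ and
depends only on the $W$-framed cobordism class of $M$.

\section{Framed $C_p$-manifolds}

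In this section and the next, $W=\R^n\oplus k\lambda$ with $n\geq3$ and
$k\geq1$. We write $d=n+2k$ and $m=d+1$.

A class $b\in\pi_W^{C_p}$ determines a map
\[
b_h:\Sigma^nL_{2k}=(EC_p)_+\wedge_{C_p}S^W\longrightarrow S^0_p.
\]
The Segal conjecture for $C_p$ \cite{AGM} says that $b\mapsto b_h$ induces an
isomorphism
\[
\pi_W^{C_p}\otimes\Z_p\cong[\Sigma^nL_{2k},S^0_p].
\]
The group $\pi^{C_p}_W$ is finitely generated, and it is rationally zero because
$\pi_n$ and $\pi_d$ are finite. Therefore every map $\Sigma^nL_{2k}\to S^0_p$
is of the form $b_h$ for a class $b$ of $p$-power order.

\begin{lem}\label{transverse}
Let $b\in\pi^{C_p}_W$ have odd order. Then $b$ is represented by a map
$f:S^{W\oplus U}\to S^U$ that is transverse to $0$, such that the fixed set of
$M=f^{-1}(0)$ is a homotopy $n$-sphere with trivial equivariant normal bundle.
\end{lem}

\begin{proof}
Choose a representative $f$, and write $U=U_0\oplus U'$ with $U_0=U^{C_p}$. The
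map $f^{C_p}$ represents a class of odd order in $\pi_n$. Such a class is
represented by a framed homotopy sphere $F$. For $n\geq5$ this is \cite{KM},
since the Kervaire invariant vanishes on classes of odd order. For $n=3$ and
$n=4$, the $J$-homomorphism is onto.

Enlarge $U_0$, and choose an embedding $F\times U_0\subset\R^n\oplus U_0$ that
induces the framing. By equivariant homotopy extension, we may assume that
$f^{C_p}$ is the associated collapse map. Use coordinates $(z,s,w,u)$ on the
open subset
\[
F\times U_0\times k\lambda\times U'\subset W\oplus U.
\]
Near $F$, the map $f$ takes values in the vector space $U$. A linear homotopy
with an invariant cutoff function makes $f(z,s,w,u)=(s,u)$ near $F$, without
changing $f^{C_p}$. Now $f$ is transverse to $0$ near $F$, and there
$f^{-1}(0)$ is $F\times k\lambda$.

The rest of $f^{-1}(0)$ lies in the locus where $C_p$ acts freely. There,
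equivariant maps to $U$ are sections of a vector bundle over the quotient, so a
small perturbation makes $f$ transverse to $0$ everywhere.
\end{proof}

The manifold $M$ is $W$-framed, since its normal bundle in $W\oplus U$ is
identified with $M\times U$. The next lemma is where the odd cells enter.

\begin{lem}\label{torus}
Suppose that $x\in\pi_m$ is $(2k+1)$-extendable. Then there is a $W$-framed
manifold $M$ with the following properties.
\begin{enumerate}
\item The fixed set of $M$ is a homotopy $n$-sphere with trivial equivariant
normal bundle.
\item The underlying framed manifold of $M$ is null-cobordant.
\item $[N_M]=x$ for both framings of $\T/C_p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi:\Sigma^nL_{2k+1}\to S^0_p$ extend $x$. Choose $b$ of $p$-power
order such that $b_h$ is the composition
\[
\Sigma^nL_{2k}\longrightarrow\Sigma^nL_{2k+1}\xrightarrow{\ \varphi\ }S^0_p.
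\]
Let $f$ and $M$ be as in Lemma~\ref{transverse}. Then (1) holds. The underlying
class of $b$ is $p$-primary, and its completion is the restriction of $b_h$ to
the bottom cell. That restriction is zero, which proves (2).

For (3), identify $\T$ with the unit circle in $\lambda$, inside the unit sphere
$EC_p$ of $\infty\lambda$. Then $\T/C_p$ is the $1$-skeleton of $BC_p$, and
$\T_+\wedge_{C_p}S^W$ consists of the bottom two cells of $\Sigma^nL_{2k}$.
Apply $f$ in each fiber over $\T/C_p$, and use the trivializations of the
bundles associated to $W$ and $U$. We obtain a map
\[
(\T/C_p)_+\wedge S^{W\oplus U}\longrightarrow S^U.
\]
This map represents the restriction of $b_h$ to those two cells. It is
transverse to $0$, and the preimage of $0$ is $N_M$.

A framing of $\T/C_p$ gives a stable collapse map $c:S^1\to(\T/C_p)_+$. By the
Pontryagin--Thom construction, $[N_M]$ is the composition
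\[
S^1\wedge S^W\xrightarrow{\ c\wedge1\ }(\T/C_p)_+\wedge S^W\longrightarrow S^0.
\]
This depends additively on $b$, so it is $p$-primary. For either framing, $c$
carries the fundamental class of $S^1$ to that of $\T/C_p$. Hence the
composition
\[
S^1\wedge S^W\longrightarrow\Sigma^nL_{2k}\longrightarrow\Sigma^nL_{2k+1}
\]
is the inclusion of the bottom cell, up to a sign that does not depend on the
framing. It follows that $[N_M]=\pm x$. Replace $b$ by $-b$ if necessary.
\end{proof}

\section{Some equivariant surgery}

We next replace $M$ by a homotopy sphere. We need the following special case of
the fundamental theorem of equivariant surgery \cite{DP,LM,Mo}. It is applied to
the degree one map $M\to S^W$ that collapses the complement of a disc around a
fixed point.

\begin{thm}\label{surgery}
Suppose that $d\geq2n+3$. Let $M$ be a $W$-framed manifold whose fixed set is a
homotopy $n$-sphere. There is an obstruction $\sigma(M)\in L^h_d(\Z[C_p])$ whose
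vanishing implies that $M$ can be converted to a homotopy sphere by $W$-framed
surgeries away from the fixed set. The obstruction is additive under connected
sum at fixed points. When $d$ is even, its multisignature is the
$C_p$-signature of $M$.
\end{thm}

The inequality is the strong gap hypothesis. It allows spheres up to the middle
dimension, and homotopies between them, to be moved off the fixed set. The
obstruction lies in $L^h_d$ because the collapse map is a homotopy equivalence
on fixed sets, so the surgery kernel comes from a finite complex of free
$\Z[C_p]$-modules.

We also need two facts about the obstruction groups. If $d$ is odd, then
$L^h_d(\Z[C_p])=0$ \cite{Bak}. If $d$ is even, then the kernel of the
multisignature is a finite $2$-group \cite{W}.

\begin{prop}\label{sphere}
Suppose that $m\geq2n+4$ and that $x\in\pi_m$ is $(2k+1)$-extendable. Then
there is a $W$-framed homotopy sphere $M$, with a fixed point, such that
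$[N_M]=x$ for both framings of $\T/C_p$. If $m\equiv2\pmod4$, then $M$ can be
chosen to be diffeomorphic to $S^{m-1}$.
\end{prop}

\begin{proof}
Let $2^r$ annihilate $L^h_d(\Z[C_p])$ if $d$ is odd, and the kernel of the
multisignature if $d$ is even. The $(2k+1)$-extendable classes form a finite
$p$-group, so $x=2^{r+1}x'$ for some $(2k+1)$-extendable class $x'$. Apply
Lemma~\ref{torus} to $x'$ to obtain $M_0$.

If $d$ is even, then the $C_p$-signature of $M_0$ vanishes. At the identity
element, this holds because $M_0$ is stably parallelizable. At the other
elements it follows from the $G$-signature theorem \cite{AS}, because the fixed
set is a homotopy sphere of positive dimension with trivial equivariant normal
bundle. Therefore $2^r\sigma(M_0)=0$ for either parity of $d$.

Form the connected sum of $2^r$ copies of $M_0$ at fixed points. It is
$W$-framed cobordant to the disjoint union, and its fixed set is a homotopy
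sphere. By Theorem~\ref{surgery}, it is $W$-framed cobordant to a homotopy
sphere $M_1$ with the same fixed set. Let $M$ be the connected sum of two copies
of $M_1$ at fixed points. Then $[N_M]=2^{r+1}x'=x$.

By Lemma~\ref{torus}(2), $M_1$ bounds a parallelizable manifold. When
$m\equiv2\pmod4$, the group $bP_m$ of such homotopy spheres has order at most
$2$ \cite{KM}. Hence $M$ is the standard sphere in that case.
\end{proof}

\section{Circle actions}

The mapping torus $N_M$ already carries a circle action. We now transfer its
bordism class to a homotopy sphere.

\begin{prop}\label{graft}
Let $V$ be an $m$-dimensional representation of $\T$. Let $O_1,\dots,O_s$ be
distinct orbits in $S^V$, where $O_i$ has isotropy group $C_{p_i}$ for an odd
prime $p_i$ and slice representation $W_i=\R^{n_i}\oplus k_i\lambda$ with
$n_i\geq1$. Let $M_i$ be a $W_i$-framed homotopy sphere with a fixed point, such
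that $[N_{M_i}]=x_i$ for both framings of the base circle. Then
$x_1+\dots+x_s$ is represented by a homotopy sphere with a smooth $\T$-action
that agrees with $S^V$ outside of tubes around the orbits $O_i$.
\end{prop}

\begin{proof}
Choose disjoint tubes $E_i=\T\times_{C_{p_i}}D(W_i)$ around the orbits $O_i$.
Let $M_i^\circ$ be the complement in $M_i$ of an open linear disc around a fixed
point, so that $\partial M_i^\circ=\partial D(W_i)$. Define $\Sigma$ by removing
the interior of each $E_i$ from $S^V$ and gluing in
$\T\times_{C_{p_i}}M_i^\circ$. Then $\Sigma$ is a closed smooth $\T$-manifold.
Using a reflection in the trivial summand of $W_i$ if necessary, we arrange that
the gluings are compatible with orientations.

Since $D(W_i)$ is convex, the identification of boundaries extends to an
equivariant map $M_i^\circ\to D(W_i)$. Both spaces are contractible, so the
induced map $\T\times_{C_{p_i}}M_i^\circ\to E_i$ of bundles over the circle is a
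homotopy equivalence. It is the given identification on the boundary. By the
gluing lemma, these maps assemble to a homotopy equivalence $\Sigma\to S^V$.

It remains to compute the bordism class. Each $N_{M_i}$ also contains a copy of
$E_i$. Start with
\[
\bigl(S^V\sqcup N_{M_1}\sqcup\dots\sqcup N_{M_s}\bigr)\times[0,1],
\]
and attach $E_i\times[-1,1]$ along the two copies of $E_i$ at the upper end, for
each $i$. The result is a cobordism from the disjoint union to $\Sigma$.

Give $S^V$ its bounding framing. Since $E_i\simeq S^1$, the obstruction to
extending the framings across $E_i\times[-1,1]$ lies in $\pi_1(SO)=\Z/2$.
Changing the framing of the base circle of $N_{M_i}$ changes this obstruction,
and by hypothesis it does not change $[N_{M_i}]$. Thus the cobordism can be
framed, and $\Sigma$ represents $x_1+\dots+x_s$.
\end{proof}

We can now state our most general result.

\begin{thm}\label{general}
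Let $x\in\pi_m$ have odd order. Suppose that, for each prime $p$, the
$p$-primary component of $x$ either lies in the image of $J$ or is
$j_p$-extendable for some odd integer $j_p$ with
\[
\tfrac12m+2\leq j_p\leq m-3.
\]
Then $x$ is represented by a homotopy sphere that admits an effective smooth
circle action with fixed points.
\end{thm}

\begin{proof}
Let $P$ be the set of primes at which the component $x_p$ is not in the image of
$J$. If $P$ is empty, then the standard sphere represents $x$. Otherwise, put
$s=|P|$ and $r=\lfloor m/2\rfloor$. For $p\in P$, write $j_p=2k_p+1$ and
$n_p=m-j_p$. Then $n_p\geq3$ and $m\geq2n_p+4$. Proposition~\ref{sphere} gives a
$W_p$-framed homotopy sphere $M_p$ with $[N_{M_p}]=x_p$, where
$W_p=\R^{n_p}\oplus k_p\lambda$. We must find a single representation $V$ that
has all of these slices.

We claim that
\[
2s\leq k_p\leq r-2.
\]
The second inequality follows from $n_p\geq3$. For the first, let $p_0$ be the
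largest prime in $P$. Then $2s\leq p_0-1$. Also $m\geq2p_0^2-2p_0-2$, since that
is the first stem in which $\coker J$ has $p_0$-torsion. Hence
$k_p\geq(m+2)/4\geq p_0(p_0-1)/2\geq 2s$.

Let $Q$ be the product of the primes in $P$. For each $p\in P$, choose a
positive integer $u_p$ that is prime to $Q$, such that $pu_p\equiv1$ modulo each
of the other primes in $P$. The two integers $pu_p$ and $p(u_p+Q)$ have greatest
common divisor $p$. Let $a_1,\dots,a_{2s}$ be the integers obtained in this way.
Modulo each $p\in P$, two of them are $0$ and the other $2s-2$ are $1$.

By the claim, $0\leq k_p-(2s-2)\leq r-2s$. The Chinese remainder theorem
therefore provides positive integers $a_{2s+1},\dots,a_r$ such that, modulo each
$p\in P$, exactly $k_p$ of the integers $a_1,\dots,a_r$ are $1$ and the rest are
$0$. Put
\[
V=\lambda^{a_1}\oplus\dots\oplus\lambda^{a_r}\oplus\R^{m-2r}.
\]
The restriction of $V$ to $C_p$ is $W_p\oplus\R$. Consider a point whose only
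non-zero coordinates are the two of weights $pu_p$ and $p(u_p+Q)$. Its isotropy
group is $C_p$, and its slice representation is $W_p$. Apply
Proposition~\ref{graft} to the orbits of these points.

The action fixes the poles of $S^V$. It is effective, because the greatest
common divisor of the weights divides each $p\in P$ and is also prime to each
$p\in P$.
\end{proof}

\section{The Mahowald invariant}\label{sec:mahowald}

In this section, spectra are completed at $p$. Let $L_{-\infty}$ be the homotopy
limit of the spectra $L_{-N}$. The Segal conjecture gives an equivalence
$S^{-1}\simeq L_{-\infty}$ \cite{AGM}. Given a non-zero $p$-primary class
$y\in\pi_n$, let $N$ be the least integer such that the composition
\[
S^{n-1}\xrightarrow{\ y\ }S^{-1}\longrightarrow L_{-N}
\]
is essential. Then $R(y)\subset\pi_{n+N-1}$ is the set of lifts of this
composition to the bottom cell $S^{-N}$. Mahowald and Ravenel \cite{MR} use
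$B\Sigma_p$ in place of $BC_p$. Their tower is a retract of this one, so their
invariants are contained in $R(y)$.

\begin{lem}\label{root}
Let $n>0$, and let $x\in\pi_m$ belong to $R(y)$. Then $x$ is $(m-n)$-extendable,
$n\geq3$, and $m\geq pn$. If $m-n$ is odd, then $m\geq2n+4$.
\end{lem}

\begin{proof}
Write $L_{-\infty}^{-N}$ for the fiber of $L_{-\infty}\to L_{-N+1}$. The square
\[
\begin{array}{ccc}
L_{-\infty}^{-N}&\longrightarrow&L_{-\infty}\\
\downarrow&&\downarrow\\
S^{-N}&\longrightarrow&L_{-N}
\end{array}
\]
is homotopy cartesian, since both horizontal maps have cofiber $L_{-N+1}$. The
classes $x$ and $y$ have the same image in $\pi_{n-1}L_{-N}$, so $x$ lifts to
$\pi_{n-1}L_{-\infty}^{-N}$. Atiyah duality identifies $\Sigma L_{-\infty}^{-N}$
with the dual of $L_{N-1}$, and it identifies the projection to the top cell
with the dual of the inclusion of the bottom cell. Thus $x$ is
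$(N-1)$-extendable, and $N-1=m-n$.

The bound $m\geq pn$ is well known; the following proof is the odd-primary
version of Bredon's argument (see \cite{BG}). The $p$-fold smash power of $y$ is
an equivariant class in degree $n$ times the regular representation, with
geometric fixed points $y$. The sphere of this representation is $p$-locally
equivalent to $S^{\R^n\oplus k\lambda}$, where $2k=(p-1)n$. Therefore $y$ lifts
to $L_{-\infty}^{-2k-1}$, and $N-1\geq(p-1)n$.

Finally, $n\geq2p-3\geq3$ because $y$ is non-zero. So $m\geq3n\geq2n+3$. If
$m=2n+3$, then $n=3$ and $m=9$, and $m-n$ is even.
\end{proof}

All of the ingredients for the results in the introduction are now in place.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $m-n=2k+1$, and let $W=\R^n\oplus k\lambda$. By Lemma~\ref{root} and
Proposition~\ref{sphere}, there is a $W$-framed homotopy sphere $M$ with
$[N_M]=x$. Let
\[
V=k\lambda\oplus\lambda^p\oplus\R^{n-1}.
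\]
The orbit of a non-zero vector in $\lambda^p$ has isotropy group $C_p$ and slice
representation $W$. Proposition~\ref{graft} yields a $\T$-action on a homotopy
sphere $\Sigma$ representing $x$. The isotropy groups in
$\T\times_{C_p}M^\circ$ are contained in $C_p$. Hence $\Sigma$ has the same
fixed set $S^{n-1}$ and the same isotropy groups as $S^V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{periodic}]
In the preceding proof, we may take $M$ to be $S^{m-1}$ by
Proposition~\ref{sphere}. Let $g$ be the diffeomorphism of $M$ given by a
generator of $C_p$, chosen so that $N_M$ is the mapping torus of $g$. Then
\[
N_M\cong(S^1\times S^{m-1})\mathbin{\#}\Sigma_g,
\]
where $\Sigma_g$ is, up to orientation, the homotopy sphere with clutching map
$g$.

The complement of an open tube around a circle in $S^V$ is $D^2\times S^{m-2}$.
Thus $\Sigma$ is obtained from $N_M$ by surgery on a circle that generates the
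fundamental group. With either normal framing, this surgery turns
$S^1\times S^{m-1}$ into $S^m$. Therefore $\Sigma=\pm\Sigma_g$ in $\Theta_m$.
Since $m$ is even, $\Sigma$ is the only sphere representing $x$. So either $g$
or $g^{-1}$ lies in the required mapping class.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{beta}]
For $p\geq5$, the class $\beta_t$ is non-zero \cite{Sm}, and it belongs to
$R(\alpha_t)$ up to a unit \cite{MR,Sa}. For $p=3$ and $t\equiv0,1,5\pmod9$, the
corresponding statement is due to Behrens \cite{Be}. The unit is harmless,
because the preceding proofs use only that $x$ is $(m-n)$-extendable, and such
classes form a group.

The stem $n=2(p-1)t-1$ of $\alpha_t$ is odd, and the stem $m=2(p^2-1)t-2p$ of
$\beta_t$ is congruent to $2$ modulo $4$. Thus Theorems~\ref{main}
and~\ref{periodic} apply. The sphere is exotic because the image of $J$ has no
odd torsion in even stems.
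\end{proof}

Table~\ref{tbl} lists the data for these actions. The tangent representation at
a fixed point is $k\lambda\oplus\lambda^p\oplus\R^{n-1}$.

\begin{table}[ht]
\caption{Circle actions on the spheres representing $\beta_t$}\label{tbl}
\begin{tabular}{lllll}
\hline
$p$ & $t$ & dimension & $k$ & fixed set\\
\hline
$3$ & $1$ & $10$ & $3$ & $S^2$\\
$5$ & $1$ & $38$ & $15$ & $S^6$\\
$5$ & $2$ & $86$ & $35$ & $S^{14}$\\
$p\geq5$ & $t$ & $2(p^2-1)t-2p$ & $p(p-1)t-p$ & $S^{2(p-1)t-2}$\\
\hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Corollary~\ref{cyclic}]
We use \cite[Theorem B]{KQW}. It states that if $V$ is an $m$-dimensional
representation of $C_p$ with $4<2\dim V^{C_p}<m-1$, and $x$ is the underlying
class of an element of $(\pi^{C_p}_V)_{(p)}$, then every homotopy sphere with
$p$-local Pontryagin--Thom invariant $x$ admits a smooth $C_p$-action that is
equivariantly homeomorphic to $S^V$. By the Segal conjecture, a $2k$-extendable
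class is such an underlying class for $V=\R^{m-2k}\oplus k\lambda$ when $m>2k$.

Let $x\in R(y)$ with $y\in\pi_n$. If $m-n$ is even, then Lemma~\ref{root}
verifies the hypotheses with $\dim V^{C_p}=n$. This is the case treated in
\cite{KQW}.

Suppose that $m-n=2k+1$. The group $\T/C_p$ acts on
$L_{2k}=E\T_+\wedge_{C_p}S^{k\lambda}$. With $c$ as in Lemma~\ref{torus}, the
composition
\[
\Sigma L_{2k}\xrightarrow{\ c\wedge1\ }(\T/C_p)_+\wedge L_{2k}
\longrightarrow L_{2k}\longrightarrow L_{2k+1}
\]
has degree $\pm1$ on the bottom cell. Since $x$ is $(2k+1)$-extendable, it is
therefore $2k$-extendable. The corresponding representation has
$\dim V^{C_p}=n+1$, and $4<2(n+1)<m-1$ by Lemma~\ref{root}.
\end{proof}

\begin{rem}
Theorem~\ref{general} applies to sums of elements of the $\beta$-families at
different primes. For instance, the $5$-primary class $\beta_{34}$ and the
$29$-primary class $\beta_1$ both lie in $\pi_{1622}$. Every sphere in the
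resulting cyclic subgroup of $\Theta_{1622}$ of order $145$ admits an effective
circle action.

Moreover, any multiple $xu$ of a $j$-extendable class $x$ is $j$-extendable.
Thus, for $p\geq5$, Theorem~\ref{general} also applies to $\beta_tu$ for every
class $u$ in a stem at most $2(p-1)(pt-t-1)-4$.
\end{rem}

\begin{thebibliography}{KQW}

\bibitem[AGM]{AGM} J. F. Adams, J. H. Gunawardena, and H. Miller,
\emph{The Segal conjecture for elementary abelian $p$-groups},
Topology 24 (1985), 435--460.

\bibitem[AS]{AS} M. F. Atiyah and I. M. Singer,
\emph{The index of elliptic operators III}, Ann. of Math. 87 (1968), 546--604.

\bibitem[Bak]{Bak} A. Bak,
\emph{Odd dimension surgery groups of odd torsion groups vanish},
Topology 14 (1975), 367--374.

\bibitem[BaQ]{BaQ} T. Bauer and J. D. Quigley,
\emph{Infinite families of very exotic spheres with free $S^1$- and
$S^3$-actions}, arXiv:2603.23241.

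\bibitem[Be]{Be} M. Behrens,
\emph{Root invariants in the Adams and Adams--Novikov spectral sequences},
Trans. Amer. Math. Soc. 358 (2006), 4279--4341.

\bibitem[BQ]{BQ} B. Botvinnik and J. D. Quigley,
\emph{Symmetries of exotic spheres via complex and quaternionic Mahowald
invariants}, preprint, 2023.

\bibitem[Br]{Br} G. E. Bredon,
\emph{A $\Pi_*$-module structure for $\Theta_*$ and applications to
transformation groups}, Ann. of Math. 86 (1967), 434--448.

\bibitem[BG]{BG} R. Bruner and J. Greenlees,
\emph{The Bredon--L\"offler conjecture}, Experiment. Math. 4 (1995), 289--297.

\bibitem[C]{C} J. Cerf,
\emph{La stratification naturelle des espaces de fonctions diff\'erentiables
r\'eelles et le th\'eor\`eme de la pseudo-isotopie},
Publ. Math. IH\'ES 39 (1970), 5--173.

\bibitem[DP]{DP} K. H. Dovermann and T. Petrie,
\emph{$G$ surgery II}, Mem. Amer. Math. Soc. 37 (1982), no. 260.

\bibitem[GI]{GI} B. J. Guillou and D. C. Isaksen,
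\emph{The Bredon--Landweber region in $C_2$-equivariant stable homotopy groups},
arXiv:1907.01539.

\bibitem[HH]{HH} W.-C. Hsiang and W.-Y. Hsiang,
\emph{Some problems in differentiable transformation groups},
Proc. Conf. on Transformation Groups (New Orleans, 1967), Springer, 1968.

\bibitem[KM]{KM} M. A. Kervaire and J. W. Milnor,
\emph{Groups of homotopy spheres I}, Ann. of Math. 77 (1963), 504--537.

\bibitem[KQW]{KQW} N. J. Kuhn, J. D. Quigley, and O. H. Wang,
\emph{Exotic representation spheres}, arXiv:2612.27664.

\bibitem[LM]{LM} W. L\"uck and I. Madsen,
\emph{Equivariant $L$-theory I}, Math. Z. 203 (1990), 503--526.

\bibitem[MR]{MR} M. E. Mahowald and D. C. Ravenel,
\emph{The root invariant in homotopy theory}, Topology 32 (1993), 865--898.

\bibitem[Mo]{Mo} M. Morimoto,
\emph{Bak groups and equivariant surgery}, $K$-Theory 2 (1989), 465--483.

\bibitem[Sa]{Sa} H. Sadofsky,
\emph{The root invariant and $v_1$-periodic families},
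Topology 31 (1992), 65--111.

\bibitem[Sch1]{Sch73} R. Schultz,
\emph{Circle actions on homotopy spheres bounding generalized plumbing
manifolds}, Math. Ann. 205 (1973), 201--210.

\bibitem[Sch2]{Sch75} R. Schultz,
\emph{Differentiable group actions on homotopy spheres I},
Invent. Math. 31 (1975), 105--128.

\bibitem[Sm]{Sm} L. Smith,
\emph{On realizing complex bordism modules},
Amer. J. Math. 92 (1970), 793--856.

\bibitem[St]{St} S. Stolz,
\emph{Involutions on spheres and Mahowald's root invariant},
Math. Ann. 281 (1988), 109--122.

\bibitem[W]{W} C. T. C. Wall,
\emph{Classification of Hermitian forms VI: group rings},
Ann. of Math. 103 (1976), 1--80.

\end{thebibliography}

\end{document}
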